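\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{ex}[thm]{Example}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\rv}{\operatorname{rv}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title{Complex $C^1$-equivalence and $p$-adic isometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider two germs of algebraic varieties over a number field. We prove that if a real $C^1$-diffeomorphism tangent to the identity sends the complex points of the first to those of the second, then for every prime $p$, their sets of $p$-adic points are isometric near the origin. For almost all $p$, the isometry exists on the whole residue ball of the origin, and also in characteristic $p$. In particular, the two germs have the same local Poincar\'e series and, in the case of hypersurfaces, the same local Igusa zeta functions. The diffeomorphism need not be algebraic or definable in any sense.

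This is part of a local-global principle for Halupczok's risometries. They exist at infinitely many places (over all finite extensions) if and only if they exist at almost all places. This condition is decidable, and it implies equivalence of the germs at every finite place. The proof uses t-stratifications and a descent theorem for risometry types from algebraically closed valued fields to Henselian ones.
\end{abstract}

\maketitle

\section{Introduction}

A singularity defined over $\bbQ$ can be studied through its complex points or through its $p$-adic points. On the complex side, one classifies germs up to homeomorphisms of some regularity. On the $p$-adic side, one counts points modulo $p^m$. The resulting Poincar\'e series are rational \cite{Den,Igu}, and the series counting reductions of $p$-adic points only depends on the isometry type of the set of these points \cite{Hal10}. The t-stratifications of Halupczok \cite{Hal14} are useful on both sides: they induce Whitney stratifications over $\bbC$, and they describe $p$-adic isometry types for big $p$. Our aim is to compare the two classifications themselves. We show that a transcendental equivalence of the complex germs forces the $p$-adic germs to be isometric, at every prime.

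To treat sets and functions together, let a \emph{pattern} over a field $k_0$ be a tuple
\[
\chi=(X_1,\dots,X_r;\,f_1,\dots,f_s),
\]
where the $X_i$ are Zariski closed subsets of affine $n$-space, given by fixed equations over $k_0$, and where $f_j\in k_0[x_1,\dots,x_n]$. Two patterns $\chi,\chi'$ which we compare always have the same $n,r,s$.

Let $E\supseteq k_0$ be a field with a non-trivial absolute value, and equip $E^n$ with the maximum norm. We call $\chi$ and $\chi'$ \emph{tangent over $E$} if there is a homeomorphism $\phi$ between neighbourhoods of $0$ in $E^n$ which fixes $0$, which sends the germ of $X_i(E)$ to the germ of $X'_i(E)$ for each $i$, and which satisfies
\[
|\phi(x)-\phi(y)-(x-y)|=o(|x-y|),\qquad |f'_j(\phi(x))-f_j(x)|=o(|f_j(x)|)
\]
for $x,y\to 0$. Over $\bbC$, the first estimate holds for every $C^1$-diffeomorphism of $\mathbb R^{2n}$ with $D\phi(0)=\mathrm{id}$. Over a non-Archimedean field, it implies that $\phi$ is an isometry near $0$.

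If $E$ is a valued field with valuation $v$, valuation ring $\cO_E$ and maximal ideal $\cM_E$, there is a variant of this notion without limits. For $x,y\in E^n$, write $\rv(x)=\rv(y)$ if $x=y$ or $v(x-y)>v(x)$, where $v(x)=\min_i v(x_i)$. Following \cite{Hal14}, a \emph{risometry} is a bijection $\phi$ with $\rv(\phi(x)-\phi(y))=\rv(x-y)$ for all $x,y$. We call $\chi$ and $\chi'$ \emph{risometric over $E$} if there is a risometry $\phi\colon\cM_E^n\to\cM_E^n$ fixing $0$ such that for all $x\in\cM_E^n$ and all $i,j$,
\[
x\in X_i\iff\phi(x)\in X'_i\qquad\text{and}\qquad \rv(f'_j(\phi(x)))=\rv(f_j(x)).
\]

By a local field, we always mean a non-Archimedean one. Here is the main result.

\begin{thm}\label{thm:main}
Let $\chi,\chi'$ be patterns over a number field $k_0$ with ring of integers $R$. Consider the following conditions.
\begin{enumerate}
\item[(A)] $\chi$ and $\chi'$ are tangent over $\bbC$, or over some other algebraically closed field containing $k_0$ with a non-trivial absolute value.
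\item[(B)] They are risometric over some algebraically closed, non-trivially valued field containing $k_0$ whose valuation is trivial on $k_0$.
\item[(C)] There is an $N\ge1$ such that they are risometric over every local field $E$, of any characteristic, equipped with a homomorphism $R[1/N]\to\cO_E$.
\item[(D)] For infinitely many primes $\fp$ of $k_0$, they are risometric over every finite extension of the completion of $k_0$ at $\fp$.
\item[(E)] For every prime $p$, they are tangent over every finite extension of $\bbQ_p$ containing $k_0$.
\end{enumerate}
Then $\mathrm{(A)}\Rightarrow\mathrm{(B)}\Leftrightarrow\mathrm{(C)}\Leftrightarrow\mathrm{(D)}\Rightarrow\mathrm{(E)}$. Moreover, there is an algorithm which decides whether $\mathrm{(B)}$ holds.
\end{thm}

No extension of the ground field is needed in (C) or (E), and no prime is excluded in (E). We will deduce that under (A), the two patterns have the same local Poincar\'e series and Igusa zeta functions (Corollary~\ref{cor:series}). For reduced hypersurfaces, it is enough for this that the zero sets are tangent (Proposition~\ref{prop:hyp}). For functions with an isolated critical point, the condition on $D\phi(0)$ can be dropped, at the price of a linear change of coordinates over a finite extension of $k_0$ (Corollary~\ref{cor:C1}).

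\begin{ex}
Condition (A) is weaker than analytic isomorphism. The curves $x^5+y^5=0$ and $x^5+y^5+x^3y^3=0$ have Tjurina numbers $16$ and $15$, so they are not isomorphic. However, both consist of five smooth branches with the same five tangent lines, so they are tangent over $\bbC$.
\end{ex}

\begin{ex}
Some control of the derivative is necessary: $x^2+y^2=0$ and $x^2-y^2=0$ are linearly isomorphic over $\bbC$, but the first curve has only one point over $\bbQ_3$. Bi-Lipschitz equivalence is not enough either, even after extending $k_0$. Indeed, the cones over smooth plane cubics $Z$ are all bi-Lipschitz equivalent over $\bbC$. But at a place of good reduction with residue field $\bbF_q$, the points of such a cone in $\cM_E^3$ fall into $1+(q-1)\,\#Z(\bbF_q)$ classes modulo $\cM_E^2$.
\end{ex}

Let us compare this with earlier work. Whitney \cite{Whi} observed that $C^1$-types of singularities have continuous moduli. Ephraim \cite{Eph} proved that the multiplicity of a hypersurface is a $C^1$-invariant, and Gau and Lipman \cite{GL} proved differential invariance of the multiplicity in any codimension. In valued fields, Halupczok showed that the existence of a definable risometry is a definable condition, provided that it is required to respect given t-stratifications \cite[Proposition~3.19]{Hal14}. Bradley-Williams and Halupczok \cite{BWH} developed the theory of arbitrary risometries over spherically complete fields. They obtained definability results which do not refer to a chosen t-stratification, and they showed that local motivic Poincar\'e series are trivial along the strata of their riso-stratification; see also \cite{Mon}.

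The article \cite{BWH} is the closest one to ours, and Proposition~\ref{prop:def} below is a variant of its definability results. We prove it from scratch, because we cannot assume spherical completeness: the risometry provided by (A) lives on an ultrapower of $\bbC$. The main new ingredients are the descent to fields which are not algebraically closed (Theorem~\ref{thm:descent}) and the construction of isometries in all residue characteristics (Proposition~\ref{prop:internal}).

The difficulty is that a risometry over an algebraically closed field $K$ has no reason to preserve the points of a subfield $F$, and we cannot average it over the Galois group without destroying the sets it should preserve. Instead, we consider the set of all points to which a given $F$-point can be sent. This set is an orbit of a group of risometries. It turns out to be definable, to contain a nearest point to any given point, and to reduce to an affine subspace in every closed ball which it meets. This is enough convexity to average at one scale at a time. The use of barycenters in residue characteristic $0$ is standard; see for example the proof of \cite[Proposition~3.19]{Hal14}.

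Theorem~\ref{thm:main} falls short of a complete local-global principle, since we do not prove that (B) implies (A) or that (E) implies (B). It also says nothing about local fields of small positive characteristic.

\medskip

Section~\ref{sect:setting} fixes the notation and states what we use from \cite{Hal14}. In Section~\ref{sect:geom}, we study risometry types over algebraically closed fields, and Section~\ref{sect:descent} contains the descent theorem. The proof of Theorem~\ref{thm:main} is completed in Section~\ref{sect:proof}. Section~\ref{sect:cor} gives the applications, and Section~\ref{sect:open} lists some open questions.

\section{The setting}\label{sect:setting}

\subsection{Basic notation}

A \emph{model} is an algebraically closed, non-trivially valued field $K$ of residue characteristic $0$. We write $k$ for its residue field and $\Gamma$ for its value group. We use the following classical facts; see \cite{Rob,vdD}. The theory of models is complete and decidable, and it eliminates quantifiers in the language of rings with a predicate for $v(x)\le v(y)$. Definable subsets of $k^n$ are constructible. Every Henselian field of residue characteristic $0$ is an elementary substructure of its maximal immediate extensions, and these are spherically complete.

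We write $B(a,>\gamma)$ and $B(a,\ge\gamma)$ for the open and the closed ball in $K^n$ of radius $\gamma\in\Gamma$ around $a$. The maximal open subballs of a closed ball are its \emph{residue balls}. They form an affine space over $k$, on which every risometry of the closed ball acts by a translation. The \emph{direction} of $u\in K^n\setminus\{0\}$ is the line in $k^n$ obtained by reducing $Ku\cap\cO_K^n$. \emph{Coordinates} always refer to a basis of $\cO_K^n$; changing them does not affect the notion of risometry.

\subsection{Coloured balls}

Given a pattern $\chi$ over $K$, the \emph{colour} of a point $x$ consists of the set $\{i\mid x\in X_i\}$ and the classes $\rv(f_j(x))$. A \emph{coloured ball} is an open ball $B\subseteq K^n$ together with a pattern, which we omit from the notation. We allow $n=0$, where the ball is a point. Open subballs of $B$ carry the same pattern as $B$. An \emph{isomorphism} is a risometry preserving colours. We write $B\cong B'$ if one exists, and $\Aut(B)$ for the group of automorphisms. For a point $a\in B$, we write $(B,a)$ for the coloured ball obtained by appending $\{a\}$ to the pattern, and similarly for a tuple of points.

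Bounding the number and the degrees of all polynomials in the pattern yields a \emph{family} of coloured balls. Its parameters are the coefficients, a center, and an element whose valuation is the radius.

We will often use that an automorphism of an open subball of $B$, extended by the identity, is an automorphism of $B$. Conversely, an automorphism of $B$ which sends one point of a subball into that subball preserves it. The following is a variant of \cite[Lemma~2.15]{Hal14}.

\begin{lem}\label{lem:anchors}
Let $B,B'$ be coloured balls of the same radius, and let $\tau\mapsto\tau'$ be a colour-preserving risometry between non-empty finite sets $T\subseteq B$ and $T'\subseteq B'$. For a maximal open ball $C\subseteq B\setminus T$, set $C':=C+\tau'-\tau\subseteq B'$, where $\tau\in T$ is nearest to $C$. Then $\tau\mapsto\tau'$ extends to an isomorphism $B\to B'$ if and only if $C\cong C'$ for all $C$.
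\end{lem}

\begin{proof}
We have $C=B(x,>v(x-\tau))$ for $x\in C$, so every extension sends $C$ to $C'$. Conversely, $C\mapsto C'$ is a bijection onto the set of maximal open balls of $B'\setminus T'$, so isomorphisms $C\to C'$ fit together to a bijection $\phi$. Suppose that $x\neq y$ do not lie in a common $C$, and let $\tau,\sigma\in T$ be nearest to $x,y$, respectively. Then $x-\tau$, $y-\sigma$ and $\tau-\sigma$ have valuation at least $v(x-y)$. Hence each of
\[
\phi(x)-x-(\tau'-\tau),\qquad \phi(y)-y-(\sigma'-\sigma),\qquad(\tau'-\tau)-(\sigma'-\sigma)
\]
has valuation bigger than $v(x-y)$, so $\phi$ is a risometry.
\end{proof}

\subsection{What we use about t-stratifications}

The next statement is \cite[Theorem~4.12]{Hal14} for the language of valued fields, combined with \cite[Lemma~3.6\,(1)]{Hal14}.

\begin{thm}[Halupczok]\label{thm:hal}
Let $K$ be a model and let $\chi$ be a pattern over a subfield $F$. There is an $F$-definable partition $K^n=S_0\cup\dots\cup S_n$, with $S_0$ finite and $\dim S_d\le d$, such that the following holds. For every ball $B$ disjoint from $S_0\cup\dots\cup S_{d-1}$, there is a $d$-dimensional subspace $V\subseteq k^n$ such that, in any coordinates whose first $d$ basis vectors reduce to a basis of $V$, there is a risometry $\phi\colon B\to B$ preserving the first $d$ coordinates for which the colour of $\phi(x)$ does not depend on these coordinates.
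\end{thm}

Except in Proposition~\ref{prop:hyp}, only the case $d=1$ will be needed.

\section{Risometry types in algebraically closed fields}\label{sect:geom}

The goal of this section is to show that being isomorphic is a definable condition and to describe the orbits of $\Aut(B)$. Until Convention~\ref{conv:approx}, $K$ is a \emph{countable} model, so that isomorphisms can be constructed one point at a time.

\subsection{Cylinders}

Fix coordinates and write points as $(z,y)\in K\times K^{n-1}$. A coloured ball is then of the form $B=I\times J$. For $z\in I$, the \emph{slice} $B_z$ is the ball $J$ with the pattern obtained by substituting $z$ for the first variable. If $G$ is a coloured ball in $K^{n-1}$ and $I\subseteq K$ is an open ball of the same radius, then $I\times G$ is coloured via the projection to $G$.

\begin{defn}
Let $B=I\times J$ be a coloured ball.
\begin{enumerate}
\item $B$ is a \emph{cylinder} if for some (equivalently, every) $z_0\in I$, there is an isomorphism $I\times B_{z_0}\to B$ preserving the first coordinate.
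\item $B$ is \emph{mobile} if for every open subball $C=I_1\times J_1$ of $B$, every orbit of $\Aut(C)$ projects onto $I_1$.
\item $B$ is \emph{periodic along} a line $\ell\subseteq k^n$ if $B(x,>v(u))\cong B(x+u,>v(u))$ whenever $x,x+u\in B$ and $u$ has direction $\ell$.
\end{enumerate}
\end{defn}

A cylinder is mobile, and it is periodic along the first axis. Periodicity is visibly preserved by isomorphisms. By Theorem~\ref{thm:hal}, for each open ball disjoint from $S_0$ there is a line $\ell$ such that the ball is a cylinder in all coordinates whose first basis vector has direction $\ell$.

\begin{lem}\label{lem:S}
$B=I\times J$ is a cylinder if and only if it satisfies the following condition.
\begin{itemize}
\item[(S)] For all $z\ne z'$ in $I$ and all $y\in J$, the ball $B(y,>v(z-z'))$ with the pattern of $B_z$ is isomorphic to the same ball with the pattern of $B_{z'}$.
\end{itemize}
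\end{lem}

\begin{proof}
A map $(z,y)\mapsto(z,\psi_z(y))$ is an isomorphism $I\times B_{z_0}\to B$ if and only if each $\psi_z$ is an isomorphism $B_{z_0}\to B_z$ and
\begin{equation}\label{eq:close}
v(\psi_z(y)-\psi_{z'}(y))>v(z-z')\qquad\text{for all $y$ and all $z\neq z'$}.
\end{equation}
In that case, the maps $\psi_{z'}\circ\psi_z^{-1}$ show that (S) holds.

Conversely, the isomorphisms in (S) fit together to isomorphisms $\theta_{z,z'}\colon B_z\to B_{z'}$ with $v(\theta_{z,z'}(y)-y)>v(z-z')$. Enumerate $I=\{z_0,z_1,\dots\}$. Set $\psi_{z_0}:=\mathrm{id}$ and $\psi_{z_i}:=\theta_{z_j,z_i}\circ\psi_{z_j}$, where $z_j$ is nearest to $z_i$ among $z_0,\dots,z_{i-1}$. For $l<i$, both $v(z_i-z_j)$ and $v(z_j-z_l)$ are at least $v(z_i-z_l)$, so \eqref{eq:close} follows by induction.
\end{proof}

\begin{lem}\label{lem:slice}
Suppose that $B$ and $B'$ are mobile in the same coordinates and that $(B,a)\cong(B',a')$. Then there is an isomorphism from the slice through $a$ to the slice through $a'$ which sends $a$ to $a'$.
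\end{lem}

\begin{proof}
Consider the finite partial maps between the two slices which send $a$ to $a'$ and which extend to isomorphisms $B\to B'$. By countability and symmetry, it suffices to show that any point $x$ of the first slice can be added to the domain of such a map.

Let $x_1,\dots,x_m$ be the domain, let $\phi$ be an extension, and set $\delta:=\max_i v(x-x_i)$; we may assume $\delta<\infty$. The first coordinate of $x-x_i$ is $0$, and $\rv(\phi(x)-\phi(x_i))=\rv(x-x_i)$. Hence the ball $C:=B(\phi(x),>\delta)$ meets the slice through $a'$. By mobility, some automorphism of $C$ moves $\phi(x)$ into that slice. Extend it by the identity and compose it with $\phi$. Since $C$ contains none of the points $\phi(x_i)$, this yields the desired map.
\end{proof}

\subsection{Orbits}

The following two lemmas express the convexity mentioned in the introduction. Both use that $k$ has characteristic $0$.

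\begin{lem}\label{lem:nearest}
Let $O$ be an orbit of $\Aut(B)$ and let $c\in B$. Then $\{v(b-c)\mid b\in O\}$ has a maximum in $\Gamma\cup\{\infty\}$.
\end{lem}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Suppose that there is no maximum. Choose $b_1,b_2\in O$ with $\delta:=v(b_1-c)<v(b_2-c)$, and choose $\theta\in\Aut(B)$ with $\theta(b_2)=b_1$. Then $\theta$ preserves $B(c,\ge\delta)$ and acts on its residue balls by a non-zero translation. Thus for $C:=B(c,>\delta)$, the balls $\theta^m(C)$ are pairwise disjoint, and one of them is disjoint from $S_0$.

Replace $B$, $O$, $c$ by $\theta^m(C)$, $O\cap\theta^m(C)$, $\theta^m(c)$. This is again a counterexample, and now $B$ is a cylinder in suitable coordinates. So we may assume that $B=I\times G$. By Lemma~\ref{lem:slice}, $O=I\times O'$ for an orbit $O'$ of $\Aut(G)$, and the induction hypothesis yields a contradiction.
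\end{proof}

\begin{lem}\label{lem:bary}
Let $O$ be a definable orbit of $\Aut(B)$ and let $D\subseteq B$ be a closed ball. For $b_1,\dots,b_m\in O\cap D$, the residue ball of $D$ containing $\frac1m\sum_i b_i$ meets $O$.
\end{lem}

\begin{proof}
The automorphisms of $B$ preserving $D$ act transitively on $O\cap D$, and they act by translations on the residue balls of $D$. So the residue balls meeting $O$ form a coset of a subgroup of $k^n$. This subgroup is constructible, hence algebraic, hence a vector subspace.
\end{proof}

\subsection{Families of coloured balls}

\begin{prop}\label{prop:def}
For every $n$, the following holds.
\begin{enumerate}
\item For any two families $(B_q)_q$, $(B'_{q'})_{q'}$ of coloured balls in dimension $n$, one can compute a formula $\rho(q,q')$ which, in every countable model, is equivalent to $B_q\cong B'_{q'}$.
\item In a countable model, a coloured ball in dimension $n\geq 1$ which is periodic along the first axis is a cylinder.
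\end{enumerate}
\end{prop}

\begin{proof}
We prove both statements by induction on $n$. For $n=0$, the formula in (1) only has to compare two colours. Now let $n\ge1$.

\smallskip
(1) By induction, (S) is a first order condition. By Theorem~\ref{thm:hal} and compactness, there is therefore an $m$ such that each member of the two families has a subset $S_0$ of at most $m$ points with the following property: for each open subball disjoint from $S_0$, there is a line $\ell$ such that (S) holds in all coordinates whose first basis vector has direction $\ell$. For given $m$, this is a sentence, so we can find $m$ by decidability.

Let $C,C'$ be open subballs of $B_q,B'_{q'}$ of the same radius, and let $I$ denote any one-dimensional open ball of that radius. Call $C$ and $C'$ \emph{matched} if there are coordinates in which one of the following holds.
\begin{enumerate}
\item[(i)] $C$ and $C'$ are cylinders with isomorphic slices.
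\item[(ii)] $C$ is a cylinder with a slice $G$, the ball $C'$ is a cylinder with respect to the second coordinate with a slice $G'$, and some slice $H$ of $G$ satisfies $G\cong I\times H$ and $G'\cong I\times H$.
\end{enumerate}
This is first order, by Lemma~\ref{lem:S} and induction. It implies $C\cong C'$; in case (ii), both balls are isomorphic to $I\times I\times H$.

Conversely, suppose that $C\cong C'$ and that these balls are disjoint from the respective sets $S_0,S'_0$. We claim that they are matched. Let $\ell,\ell'$ be the corresponding lines. If $\ell=\ell'$, then (i) holds by Lemma~\ref{lem:slice}. Otherwise, choose a basis whose first two vectors have directions $\ell$ and $\ell'$, and let $G,G'$ be slices as in (ii). Since $I\times G\cong C\cong C'$, the ball $I\times G$ is periodic along $\ell'$. Its open subballs are cylinders, so Lemma~\ref{lem:slice} shows that $G$ is periodic along its first axis. By (2) in dimension $n-1$, we get $G\cong I\times H$ for a slice $H$ of $G$. Thus $C'\cong I\times I\times H$, and Lemma~\ref{lem:slice}, applied to the second coordinate, gives $G'\cong I\times H$. This proves the claim.

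Now let $\rho$ express that $B_q$ and $B'_{q'}$ have the same radius and that there is a colour-preserving risometry $T\to T'$ between non-empty subsets of at most $2m+1$ points such that all pairs $C,C'$ as in Lemma~\ref{lem:anchors} are matched. By that lemma, $\rho$ implies $B_q\cong B'_{q'}$. Conversely, given an isomorphism $\phi$, let $T$ consist of $S_0$, of $\phi^{-1}(S'_0)$ and of one more point, and set $T':=\phi(T)$. Then $\rho$ holds by the claim.

\smallskip
(2) Let $B$ be periodic along the first axis. We first show that $B$ is mobile. Fix an open subball $C=I_1\times J_1$, an orbit $O$ of $\Aut(C)$, and $z\in I_1$. By (1), $O$ is definable. Write $\pi$ for the first coordinate, and suppose that $z\notin\pi(O)$. For $b\in O$, set
\[
D_b:=B(b,\ge v(\pi(b)-z))\subseteq C.
\]

For every $b\in O$, there is a $b'\in O$ with $D_{b'}\subsetneq D_b$. Indeed, set $u:=(z-\pi(b),0,\dots,0)$. By periodicity, each residue ball of $D_b$ is isomorphic to its translate by $u$. These isomorphisms, extended by the identity outside $D_b$, form an automorphism of $C$, and we let $b'$ be the image of $b$.

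This statement, the assumption $z\notin\pi(O)$, and the conclusion of Lemma~\ref{lem:nearest} are first order properties of $O$. So they hold in a spherically complete elementary extension of $K$, in which we work for the moment. Any chain of balls $D_b$ has a common point $c$, and we can choose it with $\pi(c)=z$. Let $b^*\in O$ be nearest to $c$. Then $b^*$ lies in each ball of the chain, and $v(\pi(b^*)-z)\ge v(b^*-c)$, so $D_{b^*}$ is contained in each ball of the chain. By Zorn's lemma, there is a minimal $D_b$. This is a contradiction, so $B$ is mobile.

It remains to verify (S). Given $z\ne z'$ and $y$, the open balls of radius $v(z-z')$ around $(z,y)$ and $(z',y)$ are isomorphic by periodicity. By mobility, we can choose the isomorphism such that the image of $(z,y)$ has first coordinate $z'$. Now apply Lemma~\ref{lem:slice}.
\end{proof}

\begin{conv}\label{conv:approx}
From now on, models may be uncountable. We choose the formulas $\rho$ quantifier free and write $B\approx B'$ if $\rho$ holds. By the L\"owenheim--Skolem theorem, $B\cong B'$ implies $B\approx B'$. Moreover, a first order statement which holds in all countable models holds in all models. In this way, we will apply the above results with $\cong$ replaced by $\approx$ everywhere, with ``cylinder'' meaning (S), and with ``orbit'' meaning a non-empty set of the form $\{b\in B'\mid (B,a)\approx(B',b)\}$.
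\end{conv}

\section{Descent to Henselian fields}\label{sect:descent}

In this section, $F$ is a non-trivially valued Henselian field of residue characteristic $0$, and $K$ is its algebraic closure. A coloured ball is \emph{over $F$} if its parameters can be chosen in $F$. We write $B(F):=B\cap F^n$. Since $F$ is Henselian, $\Gal(K/F)$ preserves the valuation, and hence also the relation $\approx$.

\begin{thm}\label{thm:descent}
Let $B\approx B'$ be coloured balls over $F$. For every $a\in B(F)$, there is an $a'\in B'(F)$ with $(B,a)\approx(B',a')$.
\end{thm}

\begin{proof}
As $\approx$ is quantifier free, this is a first order statement about $F$, so we may assume that $F$ is spherically complete. The set
\[
O:=\{b\in B'\mid(B,a)\approx(B',b)\}
\]
is non-empty and Galois invariant, and it satisfies the conclusions of Lemmas~\ref{lem:nearest} and~\ref{lem:bary}. Suppose that it has no $F$-point. For $c\in B'(F)$, let $D_c\subseteq B'$ be the smallest closed ball around $c$ which meets $O$. It exists by Lemma~\ref{lem:nearest}.

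Any chain of such balls has a common $F$-point $c^*$. Indeed, their radii need not lie in the value group of $F$, but between any two distinct sets $D_c(F)$ of the chain lies a closed ball of $F^n$, so spherical completeness applies. The ball $D_{c^*}$ is contained in every member of the chain. By Zorn's lemma, there is a minimal $D_c$.

Choose $b\in O\cap D_c$. All Galois conjugates of $b$ lie in $O\cap D_c$, and their barycenter $c'$ lies in $F^n$. By Lemma~\ref{lem:bary}, the residue ball of $D_c$ containing $c'$ meets $O$. Hence $D_{c'}\subsetneq D_c$, a contradiction.
\end{proof}

We also need an $F$-rational version of the case $d=1$ of Theorem~\ref{thm:hal}.

\begin{lem}\label{lem:rational}
Let $B$ be a coloured ball over $F$ in dimension $n\ge1$. There is a finite set $T_0\subseteq B(F)$ such that every open subball $C$ over $F$ which is disjoint from $T_0$ is periodic along the direction of some vector in $F^n$.
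\end{lem}

\begin{proof}
Take $S_0$ from Theorem~\ref{thm:hal}. For each $s\in S_0\cap B$, put the barycenter of the Galois conjugates of $s$ into $T_0$. A ball over $F$ which contains $s$ also contains this barycenter. So $C$ is disjoint from $S_0$, and hence it is periodic along some line.

Let $V\subseteq k^n$ be the union of all lines along which $C$ is periodic. Suppose that $\ell_1,\ell_2\subseteq V$ are distinct lines and that the direction of $u$ is a third line in $\ell_1+\ell_2$. Then $\rv(u)=\rv(u_1+u_2)$ for suitable $u_i$ of direction $\ell_i$ with $v(u_i)=v(u)$, and we can apply periodicity twice. Thus $V$ is a non-zero vector subspace. It is Galois invariant, so it is defined over the residue field of $F$.
\end{proof}

\section{Proof of the main theorem}\label{sect:proof}

We now turn the relation $\approx$ into actual maps over local fields. The construction is carried out in an ultraproduct, which allows us to treat a fixed prime and big primes at the same time.

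\subsection{Gluing in local fields}

Let $E$ be a local field with uniformizer $\varpi$, and let $\epsilon\in|E^\times|$ with $\epsilon<1$. Given patterns $\chi,\chi'$ over $E$, an \emph{$\epsilon$-map} on a set $D\subseteq E^n$ is a map $\psi\colon D\to E^n$ such that for all $x,y\in D$ and all $i,j$,
\[
|\psi(x)-\psi(y)-(x-y)|\le\epsilon|x-y|,\qquad |f'_j(\psi(x))-f_j(x)|\le\epsilon|f_j(x)|,
\]
and $x\in X_i\iff\psi(x)\in X'_i$. Compositions and inverses of $\epsilon$-maps are $\epsilon$-maps. They are isometric, so by compactness, an $\epsilon$-map sends a ball onto a ball of the same radius. The $\epsilon$-maps between two given balls form a compact set for uniform convergence, by the Arzel\`a--Ascoli theorem and since the $X_i$ and $X'_i$ are closed. For $\epsilon=|\varpi|$, an $\epsilon$-map is the same as a colour-preserving risometry onto its image.

For a ball $G$, let $d(G):=\diam(G)/|\varpi|$ be its distance to its complement. For a point, set $d(G):=0$.

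\begin{lem}\label{lem:glue}
Let $D$ be a ball and let $c\colon D\to E^n$ satisfy $|c(x)-c(y)|\le\epsilon|x-y|$. Suppose that $D$ is covered by subballs and points $G$, each with an $\epsilon$-map $\psi_G$ such that
\[
|\psi_G(x)-x-c(x)|\le\epsilon\, d(G)\qquad\text{for all }x\in G.
\]
Then the maps $\psi_G$ for the maximal members $G$ of the cover form an $\epsilon$-map on $D$.
\end{lem}

\begin{proof}
The maximal members partition $D$. If $x\in G$ and $y\in G'$ lie in different ones, then $|x-y|\ge\max\{d(G),d(G')\}$, and the claim follows from the ultrametric inequality.
\end{proof}

\begin{lem}\label{lem:loccyl}
Let $I\times J\subseteq E\times E^{n-1}$ be a ball with a pattern, and let $z_0\in I$. Suppose that for all $z\ne z'$ in $I$, there is an $\epsilon$-map on $J$, from the slice at $z$ to the slice at $z'$, which moves each point by at most $\epsilon|z-z'|$. Then there is an $\epsilon$-map from the product of $I$ with the slice at $z_0$ onto $I\times J$ which is the identity on $\{z_0\}\times J$.
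\end{lem}

\begin{proof}
We need $\epsilon$-maps $\psi_z\colon J\to J$ from the slice at $z_0$ to the slice at $z$, with $\psi_{z_0}=\mathrm{id}$ and $|\psi_z(y)-\psi_{z'}(y)|\le\epsilon|z-z'|$. For finitely many $z$, they are obtained as in the proof of Lemma~\ref{lem:S}. For each $z$, the candidates form a non-empty compact set, so Tychonoff's theorem yields all $\psi_z$ at once.
\end{proof}

\subsection{The induction}

Let $F$ be a non-principal ultraproduct of local fields $(E_i)_{i\in\mathbb N}$. As usual, an object is \emph{internal} if it is an ultraproduct of objects over the $E_i$. In particular, we have an internal absolute value $|\cdot|$, and Lemmas~\ref{lem:glue} and~\ref{lem:loccyl} apply to internal data. We equip $F$ with a valuation $v$ and choose $\epsilon$ in one of two ways.
\begin{enumerate}
\item[(I)] All $E_i$ are equal to one field $E$ of characteristic $0$. The valuation ring consists of those $x$ for which $|x|$ is bounded by a real number, and $\epsilon<1$ is any element of $|E^\times|$.
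\item[(II)] The residue characteristics of the $E_i$ tend to infinity. The valuation ring is $\{x\mid|x|\le1\}$, and $\epsilon=|\varpi|$.
\end{enumerate}
In both cases, $(F,v)$ is as in Section~\ref{sect:descent}. Coloured balls and $\approx$ refer to $v$ on the algebraic closure of $F$, whereas internal balls refer to $|\cdot|$ on $F$. Since $v(x)>0$ implies $|x|\le\epsilon$, a colour-preserving risometry between finite subsets of $F^n$ is an $\epsilon$-map. Moreover, we have the following.
\begin{itemize}
\item[($\dagger$)] Let $x,u\in F^n$ and $h\in F^\times$ with $v(u)>v(h)$. Then there is an internal ball $G$ with $x\in G\subseteq B(x,>v(h))$ and $|u|/\epsilon\le d(G)\le|h|$.
\end{itemize}
In case (I), we may assume $u\neq0$, and we take $G$ of diameter $|u|/\epsilon$. In case (II), we take $G$ of diameter $|\varpi h|$.

\begin{prop}\label{prop:internal}
Suppose that $(B,a)\approx(B',a')$, where both sides are over $F$, and let $D$ be an internal ball with $a\in D\subseteq B$. Then there is an internal $\epsilon$-map on $D$, from the pattern of $B$ to the pattern of $B'$, which sends $a$ to $a'$.
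\end{prop}

\begin{proof}
We use induction on $n$. For $n=0$, the two points have the same colour, and there is nothing else to check.

\smallskip
\textbf{Step 1.} Suppose that $B$ is periodic along the direction of a vector in $F^n$. Scale this vector to have norm $1$. After a linear change of coordinates preserving $|\cdot|$, it is the first basis vector. Then $B$ and $B'$ satisfy (S) by Proposition~\ref{prop:def}\,(2).

Write $D=I\times J$. We check the hypothesis of Lemma~\ref{lem:loccyl}. For $n=1$, it is immediate from (S), so let $n\ge2$. Fix $z\ne z'$ in $I$, and let $y\in J$. By (S) and Theorem~\ref{thm:descent}, there is an $F$-point $y'$ of $C:=B(y,>v(z-z'))$ such that $(C,y)$ with the pattern of $B_z$ is $\approx$-equivalent to $(C,y')$ with the pattern of $B_{z'}$. By ($\dagger$), there is an internal ball $G$ with $y\in G\subseteq C$ and
\[
|y'-y|/\epsilon\le d(G)\le|z-z'|;
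\]
in particular, $G\subseteq J$. By induction, there is an internal $\epsilon$-map on $G$ sending $y$ to $y'$. It moves each point by at most $\max\{|y'-y|,\epsilon\diam G\}\le\epsilon\, d(G)$.

Thus $J$ is covered by the internal family of all subballs $G$ with $d(G)\le|z-z'|$ which carry an $\epsilon$-map between the two slices moving points by at most $\epsilon\,d(G)$. Lemma~\ref{lem:glue} with $c=0$ yields an internal $\epsilon$-map on $J$ moving points by at most $\epsilon|z-z'|$, as required.

By Lemma~\ref{lem:loccyl}, an internal $\epsilon$-map fixing $a$ identifies $D$ with the product of $I$ and its slice through $a$. The same argument applies to $D+a'-a\subseteq B'$ and its slice through $a'$. By Lemma~\ref{lem:slice} and induction, there is an internal $\epsilon$-map between these two slices sending $a$ to $a'$. Take its product with the translation in the first coordinate, and compose the three maps.

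\smallskip
\textbf{Step 2.} In general, set $T:=T_0\cup\{a\}$, with $T_0$ from Lemma~\ref{lem:rational}. Applying Theorem~\ref{thm:descent} repeatedly, we extend $a\mapsto a'$ to a map $\tau\mapsto\tau'$ from $T$ to $B'(F)$ such that $(B,(\tau)_{\tau\in T})\approx(B',(\tau')_{\tau\in T})$. In particular, this is an $\epsilon$-map on $T$.

Fix an order on $T$. For $x\in D$, let $\tau_x$ be the first element of $T$ minimizing $|x-\tau_x|$, and set $c(x):=\tau'_x-\tau_x$. If $\tau_x\ne\tau_y$, then $|x-\tau_x|$ and $|y-\tau_y|$ are at most $|x-y|$, and hence so is $|\tau_x-\tau_y|$. Therefore $|c(x)-c(y)|\le\epsilon|x-y|$.

Let $x\in D\setminus T$, and set $C:=B(x,>v(x-\tau_x))$ and $C':=C+c(x)\subseteq B'$. Then $C$ is a maximal open ball in $B\setminus T$, so $C\approx C'$ by Lemma~\ref{lem:anchors}. Theorem~\ref{thm:descent} gives $x'\in C'(F)$ with $(C,x)\approx(C',x')$. By ($\dagger$), there is an internal ball $G$ with $x\in G\subseteq C$ and $|x'-x-c(x)|\le\epsilon\,d(G)$. As $G$ is disjoint from $T$, the function $c$ is constant on $G$; and as $G$ meets $D$ without containing $a$, we have $G\subseteq D$. By the choice of $T_0$, Step~1 applies to $C$. It yields an internal $\epsilon$-map $\psi_G$ on $G$ with $\psi_G(x)=x'$, and this map satisfies
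\[
|\psi_G(y)-y-c(y)|\le\epsilon\,d(G)\qquad\text{for all }y\in G.
\]

Now apply Lemma~\ref{lem:glue} to the internal cover of $D$ consisting of the points of $T\cap D$ and of all subballs of $D\setminus T$ which carry an $\epsilon$-map satisfying this inequality.
\end{proof}

\subsection{Comparing the places}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $K$ be a model containing $k_0$ as a trivially valued subfield, and let $B$ and $B'$ be the ball $\cM_K^n$ with the patterns $\chi$ and $\chi'$. Consider the condition
\[
\tag{$*$}(B,0)\approx(B',0).
\]
It is quantifier free with parameters in $k_0$, so it does not depend on $K$. It is equivalent to (B), and it is decidable, by Proposition~\ref{prop:def} and Convention~\ref{conv:approx}.

\smallskip
(A) $\Rightarrow$ (B). Let $K$ be a non-principal ultrapower of the field in (A), with index set $\mathbb N$. The elements of bounded absolute value form a valuation ring which contains $k_0$, and $K$ is a model. Its maximal ideal consists of the infinitesimals. The ultrapower of $\phi$ restricts to a bijection of $\cM_K^n$, and the conditions defining tangency imply that this is a colour-preserving risometry.

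\smallskip
(B) $\Rightarrow$ (C). Otherwise, there are counterexamples $E_i$ whose residue characteristics tend to infinity. Their ultraproduct $F$ is as in case (II), and it contains $k_0$ as a trivially valued subfield. Apply Proposition~\ref{prop:internal} to ($*$) and $D=\cM_F^n$. By \L o\'s's theorem, $\chi$ and $\chi'$ are risometric over some $E_i$, a contradiction.

\smallskip
(B) $\Rightarrow$ (E). Let $E$ be a finite extension of $\bbQ_p$ containing $k_0$, and let $m\ge1$. Apply Proposition~\ref{prop:internal} in case (I), with $\epsilon=|p|^m$, to ($*$) and an infinitesimal internal ball around $0$. By \L o\'s's theorem, there is a ball $D_m\subseteq E^n$ around $0$ with a $|p|^m$-map $\phi_m\colon D_m\to D_m$ fixing $0$. We may assume that the $D_m$ are strictly decreasing.

Set $\phi(0):=0$ and $\phi:=\phi_m$ on $D_m\setminus D_{m+1}$. This is a bijection of $D_1$. For $x\in D_m\setminus D_{m+1}$ and $y\in D_{m+1}$, we have $|x-y|=|x|$, and both $|\phi(x)-x|$ and $|\phi(y)-y|$ are at most $|p|^m|x|$. So $\phi$ is a $|p|^m$-map on $D_m$ for each $m$, which proves tangency.

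\smallskip
(C) $\Rightarrow$ (D) is clear.

\smallskip
(D) $\Rightarrow$ (B). Let $\fp$ be as in (D), of residue characteristic $p$. For $1\le j<p$, let $E_{\fp,j}$ be the compositum of all extensions of degree at most $j$ of the completion of $k_0$ at $\fp$. It is a Galois extension whose group embeds into a power of the symmetric group on $j$ letters, so its degree is prime to $p$. Since the tame Galois group is topologically generated by two elements, this degree is bounded in terms of $j$ alone. Set $E_\fp:=E_{\fp,p-1}$.

Call a finite partial map \emph{good} if it extends to a colour-preserving risometry of $\cM_{E_\fp}^n$ from $\chi$ to $\chi'$. By (D), the map $0\mapsto0$ is good. Set $L:=E_{\fp,j}$. We claim that a good map between subsets of $\cM_L^n$ can be extended to a good map defined at any given $a\in\cM_L^n$, with value in $\cM_L^n$.

The set $O\subseteq\cM_{E_\fp}^n$ of possible values at $a$ is compact and invariant under $\Gal(E_\fp/L)$, and it is an orbit of a group of risometries. Choose $c\in\cM_L^n$ with minimal distance to $O$. If $c\notin O$, consider the smallest ball around $c$ meeting $O$. As in Lemma~\ref{lem:bary}, its residue balls which meet $O$ form a coset of a subgroup, and hence of an $\bbF_p$-vector space. As $p$ does not divide $[E_\fp:L]$, the barycenter of the conjugates of a point of $O$ in this ball is an $L$-point which is closer to $O$ than $c$ is. This proves the claim.

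By symmetry, the claim also holds for the range of a good map. Take a non-principal ultrafilter on the set of these primes $\fp$, and let $F_j$ be the ultraproduct of the $E_{\fp,j}$. By the bound on the degrees, $K:=\bigcup_jF_j$ is the algebraic closure of $F_1$. So $K$ is a model, and its valuation is trivial on $k_0$. The finite partial maps of $\cM_K^n$ which fix $0$ and which are ultraproducts of good maps form a back-and-forth system. On a countable elementary substructure closed under this system, we obtain a risometry as in (B).
\end{proof}

\section{Poincar\'e series and $C^1$-equivalence}\label{sect:cor}

For a local field $E$, a ball $D\subseteq\cO_E^n$, a variety $X$ and a polynomial $f$, set
\[
P_{X,D}(T):=\sum_{m\ge0}\#\bigl((X(E)\cap D)\bmod\varpi^m\bigr)\,T^m,
\]
\[
Z_{f,D}(s,\omega):=\int_{D\setminus f^{-1}(0)}\omega(f(x))\,|f(x)|^s\,dx,
\]
where $\omega$ is a unitary character of $E^\times$ and $\operatorname{Re}s>0$. The first is the Serre--Oesterl\'e series and the second is Igusa's zeta function.

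\begin{cor}\label{cor:series}
Suppose that $\chi$ and $\chi'$ satisfy one of the conditions $\mathrm{(A)}$--$\mathrm{(D)}$ of Theorem~\ref{thm:main}. Then
\[
P_{X_i,D}=P_{X'_i,D}\qquad\text{and}\qquad Z_{f_j,D}(s,\omega)=Z_{f'_j,D}(s,\omega)
\]
for all $i,j$, in each of the following situations.
\begin{enumerate}
\item $E$ is as in $\mathrm{(C)}$, $D=\cM_E^n$, and $\omega$ is trivial on $1+\cM_E$.
\item $E$ is any finite extension of any $\bbQ_p$ containing $k_0$, $\omega$ is arbitrary, and $D$ is any sufficiently small ball around $0$ (depending on $E$ and $\omega$).
\end{enumerate}
\end{cor}

\begin{proof}
The maps given by Theorem~\ref{thm:main} are isometries of $D$. So they permute the classes modulo $\varpi^m$ and preserve the Haar measure. They send $X_i$ to $X'_i$, and they preserve the integrands.
\end{proof}

Igusa's zeta function is defined in terms of an equation. The next result shows that for a reduced hypersurface, it suffices to verify (A) for the zero set.

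\begin{prop}\label{prop:hyp}
Let $f,g\in k_0[x_1,\dots,x_n]$ be squarefree. If their zero sets $X,Y$ satisfy $\mathrm{(B)}$, then for some $\lambda\in k_0^\times$, the patterns $(X;\lambda f)$ and $(Y;g)$ satisfy $\mathrm{(B)}$.
\end{prop}

\begin{proof}
Let $\phi\colon\cM_K^n\to\cM_K^n$ be a risometry as in (B) for the zero sets. Fix $a\in\cM_K^n$ and set $b:=\phi(a)$. Write $f(a+h)=\sum_\alpha c_\alpha h^\alpha$. For $\gamma>0$, let $\ini_\gamma f$ be the formal sum of those terms $\rv(c_\alpha)h^\alpha$ for which $v(c_\alpha)+|\alpha|\gamma$ is minimal. Define $\ini_\gamma g$ in the same way from $g(b+h)$. After scaling $h$ by a fixed element of valuation $\gamma$ and dividing by a constant, $\ini_\gamma f$ becomes a polynomial $\bar f$ over $k$. Its zeros are the residue balls of $B(a,\ge\gamma)$ which meet $X$. The corresponding polynomial $\bar g$ has the same zeros, since $\phi$ is a risometry.

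We claim that each irreducible component $Z$ of this zero set has the same multiplicity in $\bar f$ as in $\bar g$. A definable set of dimension at most $n-2$ reduces to a set of dimension at most $n-2$. So if $C$ is the residue ball of a general point of $Z$, then Theorem~\ref{thm:hal} applies with $d=n-1$ to $X$ on $C$ and to $Y$ on $\phi(C)$. Let $V,V'\subseteq k^n$ be the resulting hyperplanes. Choose a vector $e$ whose direction $\ell$ is contained neither in $V$, nor in $V'$, nor in the tangent space of $Z$ at our point.

By Theorem~\ref{thm:hal}, a risometry preserving each line parallel to $e$ turns $X\cap C$ into a union of, say, $m$ parallel hyperplanes in $C$. A generic line parallel to $e$ meets $X$ only in simple zeros of $f$, so $m$ is the multiplicity of $Z$ in $\bar f$. On the other hand, $m$ is the maximal size of a subset of $X\cap C$ all of whose non-zero differences have direction $\ell$. This number is preserved by $\phi$, and the same reasoning applies to $g$. The claim follows.

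Thus $\ini_\gamma g=\lambda_\gamma\ini_\gamma f$ for some $\lambda_\gamma\in K^\times/(1+\cM_K)$. As functions of $\gamma$, both initial forms are constant between finitely many break points. At a break point, the initial forms on the two adjacent intervals occur as homogeneous components. Hence $\lambda_\gamma$ does not depend on $\gamma$. For $0<\gamma<v(a)$, the initial forms are the lowest degree parts of $f$ and $g$, so $\lambda_\gamma=\rv(\lambda)$ for some $\lambda\in k_0^\times$ not depending on $a$. For $a\notin X$ and big $\gamma$, we obtain $\rv(g(b))=\rv(\lambda f(a))$.
\end{proof}

Finally, we consider diffeomorphisms with an arbitrary derivative.

\begin{cor}\label{cor:C1}
Let $k_0\subseteq\bbC$ be a number field, let $f,g\in k_0[x_1,\dots,x_n]$, and suppose that $f$ has an isolated critical point at $0$. Suppose that $g\circ\phi=f$ for a germ of a real $C^1$-diffeomorphism $\phi$ of $(\bbC^n,0)$. Then there are a finite extension $k_1$ of $k_0$ and a matrix $A\in\GL_n(k_1)$ such that $f$ and $g\circ A$ satisfy $\mathrm{(B)}$--$\mathrm{(E)}$ over $k_1$.
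\end{cor}

\begin{proof}
Set $A_0:=D\phi(0)$. The gradient of $f$ is a finite, and hence open, map germ. So for any non-zero complex linear form $\mu$, there are points $x\to0$ at which $df(x)$ is a positive multiple of $\mu$. The forms $df(x)\circ D\phi(x)^{-1}=dg(\phi(x))$ are complex linear, so in the limit, $\mu\circ A_0^{-1}$ is complex linear. Hence $A_0\in\GL_n(\bbC)$, and $A_0^{-1}\circ\phi$ shows that $f$ and $g\circ A_0$ are tangent over $\bbC$.

The proof of (A) $\Rightarrow$ (B) now shows that $f$ and $g\circ A_0$ satisfy ($*$) in a model whose valuation is trivial on $\bbC$. Since ($*$) is quantifier free, the set of $A\in\GL_n(\bbC)$ for which $f$ and $g\circ A$ satisfy it is constructible over $k_0$. It is non-empty, so it has an algebraic point.
\end{proof}

\section{Open questions}\label{sect:open}

\subsection{The missing implications}

Does (B) imply that the patterns are tangent over $\bbC$? Our construction composes unboundedly many $\epsilon$-maps in Lemma~\ref{lem:loccyl}. This is harmless for an ultrametric, but over $\bbC$, the errors add up. We also do not know whether (E), perhaps for a single prime, implies (B). In the proof of (D) $\Rightarrow$ (B), it is essential that the degrees of the extensions are prime to $p$.

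\subsection{Small positive characteristic}

For a fixed $p$-adic field, we passed to a coarser valuation of residue characteristic $0$. This is impossible for $\bbF_q((t))$, and Lemmas~\ref{lem:nearest} and~\ref{lem:bary} and Theorem~\ref{thm:hal} all rely on residue characteristic $0$. In that setting, even the rationality of the series $P_{X,D}$ is not known in general; see the discussion in \cite{DL}.

\end{document}
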